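\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{informaltheorem}{Informal Theorem}
\newenvironment{prevproof}[2]{\noindent{\em Proof of {#1}~\ref{#2}:}}{\hfill$\Box$\vskip\belowdisplayskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Profit}{\mathrm{Profit}}
\newcommand{\Beta}{\mathrm{B}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{Recovering the Full Gains from Trade\\ in Multi-sided Markets via Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

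\begin{document}
\maketitle

\begin{abstract}
We determine how much competition is needed before private information stops being an obstacle to efficient trade. In two-sided markets with additive values, an Individually Rational (IR), Bayesian Incentive Compatible (BIC) and Budget-Balanced (BB) mechanism can always obtain $\frac12$ of the first-best Gains from Trade (GFT), and this is tight. When a deal needs many parties, no constant fraction is possible. We prove a bound for all markets with independent private values, in terms of the returns to scale of the first best. Let $\FB(q)$ be the first-best GFT among a random $q$-fraction of the agents, and suppose a deal has at most $k$ parties. For every $K\geq \ln k+\ln\ln k+O(1)$, the second-best GFT is at least $\left(1-\frac1{K-1}\right)\min_{q\ge 1/K}\FB(q)/q$. The threshold $\ln k$ is sharp. The bound allows arbitrary valuations, priors and downward-closed constraints, and it gives convergence to full efficiency at rates that do not depend on the priors. We also show that giving each agent $O(\log k)$ independent rivals lifts the second best above the original first best, that $\Omega(\log k)$ rivals can be necessary, and that one rival suffices when deals are pairwise.
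\end{abstract}

\section{Introduction}

A market creates value by moving goods to agents who value them more than their owners do. The expected increase in welfare is called the \emph{Gains from Trade (GFT)}, and its maximum under full information is the \emph{first best}. When values are private, a mechanism must be Bayesian Incentive Compatible (BIC) and Individually Rational (IR), and it must run without a subsidy. The largest GFT under these constraints is the \emph{second best}. Myerson and Satterthwaite~\cite{MS83} showed that the two can differ even with one buyer and one seller.

Brustle, Cai, Wu and Zhao~\cite{BCWZ17} gave simple mechanisms that obtain half of the second best in double auctions, and left open the gap between the second best and the first best. Deng et al.~\cite{DMSW22} proved that this gap is a constant in bilateral trading. The exact ratio is $\frac12$ in bilateral trading~\cite{LQRW26} and in single-dimensional matching markets~\cite{BLWZ26,LQW26}. Very recently, Bergemann et al.~\cite{BCWWX26} proved that it remains $\frac12$ in multi-dimensional two-sided markets with additive values and downward-closed constraints.

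These results leave two basic issues open. First, the ratio $\frac12$ is attained by a single pair of traders. It says nothing about the belief that markets become efficient when traders have alternatives. Known theorems in support of that belief either fix the prior and let the market grow, or assume a special structure such as identical goods. Second, the results rely on trade being a sum of pairwise transactions. Complementary goods, supply chains and shared facilities are excluded, and with many necessary parties the second best can be a vanishing fraction of the first best~\cite{MP90}. We address both issues by asking: \emph{for arbitrary valuations and arbitrary priors, how much competition makes the second best efficient?}

\subsection{Our Results and Techniques}

We consider markets made of \emph{deals}, each involving at most $k$ agents. Types are independent across agents and otherwise unrestricted. Two-sided markets with additive values have $k=2$, and every quasi-linear economy with $n$ agents and independent private values fits the model with $k\le n$. We make three contributions.
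\begin{enumerate}
\item We bound the second best in every such market by a quantity that involves no incentives, namely the first best of randomly thinned copies of the market.
\item We deduce that thick markets are almost fully efficient, at rates independent of the priors and of the dimension of the types.
\item We show that the number of rivals per agent needed to recover the entire first best is $\Theta(\log k)$, and exactly one when $k=2$.
\end{enumerate}

Let $\FB(q)$ be the first best when each agent is retained independently with probability $q$. If we scatter the agents at random over $1/q$ isolated islands and run each island with full information, the total GFT is $\FB(q)/q$. Our main theorem says that private information does essentially no more harm than splitting the market into $\ln k$ islands.

\begin{informaltheorem}
For every $K\ge \ln k+\ln\ln k+O(1)$, some IR, BIC and BB mechanism has GFT at least
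\[
\left(1-\frac1{K-1}\right)\cdot\min_{1/K\le q\le1}\frac{\FB(q)}{q}.
\]
For $K\le(1-\eta)\ln k$, with $\eta>0$ fixed, no constant fraction of this minimum can be guaranteed.
\end{informaltheorem}

So a market that loses little from fragmentation also loses little from private information. We give two applications. The first concerns matching markets with heterogeneous goods and multi-dimensional agents on both sides. The second concerns replicas of an arbitrary market.

\begin{informaltheorem}
In a matching market, the second best is at least $1-4d^{-1/3}$ times the expected GFT of the best fractional matching that puts weight at most $1/d$ on each pair. If $r$ independent replicas of any market are pooled, the second best per replica is at least $1-\epsilon$ times the original first best once $r\geq\mathrm{poly}(\log k,1/\epsilon)$.
\end{informaltheorem}

Our last result is in the spirit of Bulow and Klemperer~\cite{BK96}. Replace each agent by $r$ independent copies, \emph{of which only one may take part in trade}. This adds competition but no capacity.

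\begin{informaltheorem}
With $4\lceil\log_2k\rceil+1$ copies of each agent, the second best is at least the first best of the original market. At least $(1-o(1))\ln k$ copies can be necessary. When $k=2$, two copies suffice.
\end{informaltheorem}

As in~\cite{BCWZ17}, we attach a Lagrange multiplier to the budget constraint, but we leave the incentive constraints in place. Each agent is offered a menu of \emph{roles}, one for each type she might have had. The roles are in limited supply and are sold at market-clearing prices. An agent who obtains a role then looks like a fresh sample from her prior. Scarcer roles fetch higher prices but exclude the agent more often. For one particular distribution of scarcity, the agent's contribution to the Lagrangian is at least the full value of her role.

That distribution has a tail of extremely scarce roles, and it is too expensive to have several parties of a deal in this tail at once. We arrange for one party to be in the tail while the others come from a small pool of agents who are almost never excluded. Competition is what makes a small pool sufficient.

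Our results are guarantees on the second best. The mechanisms depend on the priors and are BIC and interim IR. They are neither dominant-strategy nor simple in the sense of~\cite{BCWZ17}. For thin two-sided markets, the bound of~\cite{BCWWX26} is better than our first theorem. We do not claim that the rates in the two applications are optimal.

\subsection{More Related Work}

The closest work is that of Bergemann et al.~\cite{BCWWX26}. They turn an arbitrary dual solution into Markov chains stopped by exponential clocks, bound the density of the stopped chains, and couple the clocks of the two sides antithetically. Our Theorem~\ref{thm:schedule} is a primal counterpart of their recovery and density lemmas. The level $u$ below corresponds to their clock $-\ln u$, and Section~\ref{sec:pair} borrows their antithetic coupling. Related contractions of quantiles appear in~\cite{BLWZ26,BWZ26}. Selling roles at market-clearing prices is the replica--surrogate technique of Hartline, Kleinberg and Malekian~\cite{HKM11} and Bei and Huang~\cite{BH11}. What is new here is the comparison with thinned markets, the schedules of Sections~\ref{sec:pair} and~\ref{sec:general}, and the resulting theorems. Simple mechanisms for GFT are studied in~\cite{CGMZ21,BRTW26,BWZ26,RTZ26}.

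Convergence to efficiency is classical for double auctions with identical goods~\cite{GS89,McAfee92,RSW94}. It has been extended to single-dimensional matching markets~\cite{BCGZ18} and to several kinds of goods under gross substitutes~\cite{SHA18}. Where they apply, these results use simpler mechanisms than ours and typically have faster rates. Gul and Postlewaite~\cite{GP92} prove asymptotic efficiency for replicas of a fixed exchange economy. Makowski and Ostroy~\cite{MO87} relate budget-balanced efficiency to perfect competition. Our main theorem can be read as a quantitative statement of that relation for finite markets.

Bulow--Klemperer theorems for GFT were initiated by Babaioff, Goldner and Gonczarowski~\cite{BGG20} and continued in~\cite{CLMZ24}. They concern prior-independent mechanisms for single-dimensional double auctions. Duplicating each bidder was studied for revenue in~\cite{HR09}. Our lower bounds use an excludable public good with equal-revenue values, a familiar construction in cost sharing~\cite{FLSS13}.

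\section{Preliminaries}

\head{Market Settings}
A market $\M$ has $n\ge2$ agents. The type $t_i$ of agent $i$ is drawn independently from a distribution $f_i$ with finite support $T_i$, and $f=\times_i f_i$. There is a finite set $E$ of \emph{deals}. Deal $e$ has a set of \emph{parties} $N_e\subseteq[n]$ with $1\le|N_e|\le k$, where $k\ge2$, and a public cost $c_e\ge0$ paid by the mechanism. A party $i$ has value $v_i(t_i,e)\in\mathbb R$ for the deal, which is negative if she is a seller. Values add across deals. The sets of deals that can be executed together form a downward-closed family $\F\subseteq2^E$ containing $\emptyset$.

The double auctions of~\cite{BCWZ17} and the markets of~\cite{BCWWX26} are the case where each deal has one buyer, one seller and no public cost. Additivity across deals is no restriction when $k$ may be large. Given any finite set of outcomes and arbitrary valuations over them, normalized to zero at the status quo, make each outcome a deal whose parties are the agents it affects, and allow at most one deal. This covers combinatorial exchanges with complements, production and public goods.

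\head{Mechanisms and Budget Balance}
A mechanism maps reported types to a random set in $\F$ and to payments $p_i(t)\in\mathbb R$ made by the agents. Utilities are quasi-linear. The mechanism is BIC if truthful reporting maximizes each type's expected utility when the others are truthful, and IR if this expected utility is non-negative. Its $\Profit$ is the expected sum of payments minus the expected public cost. It is \emph{ex-ante Weakly Budget Balanced (WBB)} if $\Profit\ge0$. It is \emph{Strongly Budget Balanced (SBB)} if at every type profile the payments sum to the expected public cost. The two notions allow the same allocation rules (Section~\ref{sec:sbb}).

\head{Gains from Trade}
The gain of a deal is $g_e(t)=\sum_{i\in N_e}v_i(t_i,e)-c_e$. The $\GFT$ of a mechanism is the expected total gain of the deals it executes. Let $X^*(t)\in\F$ maximize the total gain, with ties broken by a fixed order. Since $\F$ is downward-closed, every deal in $X^*(t)$ has non-negative gain. We write
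\[
\FB=\E\Big[\sum_{e\in X^*(t)}g_e(t)\Big],
\]
and $\SB$ for the largest GFT of an IR, BIC, ex-ante WBB mechanism. We write $\FB(\M)$ and $\SB(\M)$ when the market needs to be named.

For $q\in(0,1]$, let $\FB(q)$ be the expected first best when each agent is retained independently with probability $q$ and only deals whose parties are all retained may be used. For $K\ge1$, let
\[
\Phi(K)=\min_{1/K\le q\le1}\frac{\FB(q)}{q}.
\]
Taking $q=1$ shows that $\Phi(K)\le\FB$.

\head{Rivals and Replicas}
The \emph{rival market} $\M^{(r)}$ has $r$ independent copies of each agent. Its deals are the deals of $\M$ with one copy named for each party. A set of them is feasible if it uses at most one copy of each agent and the underlying deals form a set in $\F$.

The \emph{replica market} $\M^{[r]}$ has the same agents and $r$ sites. Each site may execute a feasible set of $\M^{(r)}$, and no copy may be used at two sites. Both markets are downward-closed, and their deals have at most $k$ parties.

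\section{Duality}\label{sec:duality}

In this section we reduce lower bounds on $\SB$ to the design of a random process in which nobody is strategic. Throughout, $w\in(0,1)$ is a parameter and $\kappa=1-w$.

\begin{definition}[Schedule]\label{def:schedule}
A $w$-\emph{schedule} consists of the following.
\begin{itemize}
\item A random seed $\omega$, which determines a \emph{level} $u_i\in[0,1]$ for each agent.
\item \emph{Admission} bits $\beta_i$, independent given $\omega$, with $\Pr[\beta_i=1\mid\omega]=u_i^{\kappa}$.
\item \emph{Roles} $s\sim f$, independent of $(\omega,\beta)$.
\item A set $Y=Y(\omega,\beta,s)\in\F$ whose deals have only admitted parties.
\end{itemize}
Its \emph{value} is $\E[\sum_{e\in Y}g_e(s)]$. A distribution $\mu$ on $(0,1]$ is \emph{dominated} if $\mu((0,z])\ge z$ for all $z\in(0,1]$. The schedule is \emph{fair} if each agent $i$ has a dominated distribution $\mu_i$ with the following property. For every $\sigma\in T_i$ and every deal $e$ with $i\in N_e$, conditioned on $s_i=\sigma$ and $e\in Y$, the level $u_i$ has distribution $\mu_i$.
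\end{definition}

Events of probability zero impose no condition. The main theorem of this section is the following.

\begin{theorem}\label{thm:schedule}
Let $\Gamma\le\FB$. If for every $w\in(0,1)$ there is a fair $w$-schedule of value at least $w\Gamma$, then $\SB\ge\Gamma$.
\end{theorem}

\subsection{The Partial Lagrangian}

For a mechanism and $w\in(0,1]$, let $L_w=w\cdot\GFT+(1-w)\cdot\Profit$.

\begin{lemma}\label{lem:lagrange}
There is a $w\in(0,1]$ such that every IR and BIC mechanism satisfies $L_w\le w\cdot\SB$.
\end{lemma}
\begin{proof}
The second best is the value of a finite linear program. Its variables are the payments and the probabilities of the sets in $\F$ at each profile. The program is feasible and bounded. Let $\alpha\ge0$ be the multiplier of the constraint $\Profit\ge0$ in an optimal dual solution. By strong duality, $\SB$ is the maximum of $\GFT+\alpha\cdot\Profit$ over IR and BIC mechanisms. Take $w=1/(1+\alpha)$.
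\end{proof}

\subsection{The Role Market}

Consider one agent with prior $f$ on $T$, and suppose that type $t$ has value $A(t,s)$ for role $s\in T$. For a \emph{supply} $\rho\in[0,1]$, define
\[
W(\rho)=\max\Big\{\sum_{t,s}y(t,s)A(t,s)\;:\;y\ge0,\ \ \sum_t y(t,s)=\rho f(s)\ \ \forall s,\ \ \sum_s y(t,s)\le f(t)\ \ \forall t\Big\}.
\]
The program is feasible, since we may put $y(s,s)=\rho f(s)$. Its dual is
\[
\min\Big\{\sum_t f(t)U(t)+\rho\sum_s f(s)\pi(s)\;:\;U\ge0,\ \ U(t)+\pi(s)\ge A(t,s)\ \ \forall t,s\Big\}.
\]
For each $\rho>0$ fix an optimal $y_\rho$ and an optimal dual vertex $(U_\rho,\pi_\rho)$, measurably in $\rho$. Let $\Pi(\rho)=\sum_s f(s)\pi_\rho(s)$.

In the \emph{role market with supply $\rho$}, an agent who reports $t$ receives role $s$ at price $\pi_\rho(s)$ with probability $y_\rho(t,s)/f(t)$. With the remaining probability she receives nothing and pays nothing.

\begin{lemma}\label{lem:role}
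The role market has the following properties.
\begin{enumerate}
\item Truthful reporting is optimal and gives non-negative utility.
\item A truthful agent receives role $s$ with probability $\rho f(s)$. Her expected value is $W(\rho)$ and her expected payment is $\rho\,\Pi(\rho)$.
\item The function $\psi(u)=w\,W(u^\kappa)/u^\kappa+\kappa\,\Pi(u^\kappa)$ is bounded and non-increasing on $(0,1]$, and
\[
\int_0^1\psi(u)\,du\ \ge\ \sum_s f(s)A(s,s).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By complementary slackness, $A(t,s)-\pi_\rho(s)=U_\rho(t)$ whenever $y_\rho(t,s)>0$, and $U_\rho(t)=0$ whenever type $t$ is sometimes left without a role. So the truth gives type $t$ utility $U_\rho(t)\ge0$. Any report gives an average of terms $A(t,s)-\pi_\rho(s)$ and $0$, each at most $U_\rho(t)$. This proves the first claim. The second follows from the constraints on $y_\rho$.

The dual has finitely many vertices, and its feasible region does not depend on $\rho$. Hence $W$ is concave and piecewise linear, and $\Pi(\rho)$ is a bounded supergradient of $W$ at $\rho$. Also $W(0)=0$. Therefore $W(\rho)/\rho$ and $\Pi(\rho)$ are non-increasing, and $\Pi=W'$ at all but finitely many points. Since $w+\kappa=1$,
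\[
\frac{d}{du}\big[u^wW(u^\kappa)\big]=w\,u^{-\kappa}W(u^\kappa)+\kappa\,W'(u^\kappa)=\psi(u)
\]
almost everywhere. Thus $\int_0^1\psi=W(1)$, and the diagonal solution shows that $W(1)\ge\sum_sf(s)A(s,s)$.
\end{proof}

\subsection{From Schedules to Mechanisms}

\begin{prevproof}{Theorem}{thm:schedule}
Take $w$ from Lemma~\ref{lem:lagrange}. If $w=1$, then $\SB\ge\FB\geq\Gamma$, because the VCG mechanism is IR, BIC and efficient. Otherwise, take a fair $w$-schedule of value at least $w\Gamma$. It suffices to construct an IR and BIC mechanism whose $L_w$ is at least this value.

For each agent $i$, define
\[
x_i(\sigma,e)=\Pr[e\in Y\mid s_i=\sigma],\qquad A_i(t,\sigma)=\sum_{e:\,i\in N_e}x_i(\sigma,e)\,v_i(t,e).
\]
Let $\nu_i(J)=\Pr[u_i\in J,\ \beta_i=1]$ for Borel sets $J$. Fairness says that
\[
\Pr[u_i\in J,\ e\in Y\mid s_i=\sigma]=\mu_i(J)\,x_i(\sigma,e),
\]
and the left side is at most $\nu_i(J)$. So, unless $x_i\equiv0$, the measure $\mu_i$ has a bounded density $h_i$ with respect to $\nu_i$. For $\nu_i$-almost every $u$,
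\begin{equation}\label{eq:scale}
\Pr[e\in Y\mid u_i=u,\ \beta_i=1,\ s_i=\sigma]=h_i(u)\,x_i(\sigma,e).
\end{equation}
If $x_i\equiv0$, agent $i$ never trades, and we set $h_i=0$.

The mechanism draws $\omega$ and runs the role market of each agent $i$ independently, with values $A_i$ and supply $u_i^\kappa$. If she receives a role, she is admitted with that role and pays $h_i(u_i)$ times its price. Otherwise she is not admitted, and the mechanism draws $s_i\sim f_i$ on her behalf. Finally it executes $Y(\omega,\beta,s)$.

By Lemma~\ref{lem:role}(2), under truthful play $(\omega,\beta,s)$ has the distribution in Definition~\ref{def:schedule}. An agent's report affects only the distribution of $(\beta_i,s_i)$ given $u_i$. By~\eqref{eq:scale}, role $\sigma$ at level $u$ is worth $h_i(u)A_i(t,\sigma)$ to type $t$. So at each level she faces her role market with values and prices both scaled by $h_i(u)\ge0$. By Lemma~\ref{lem:role}(1), the mechanism is BIC and IR.

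Given $u_i=u$, her expected value times $w$ plus her expected payment times $\kappa$ equals $h_i(u)\,u^\kappa\psi_i(u)$. The measure $\nu_i$ is the distribution of $u_i$ weighted by $u^\kappa$. So when $x_i\not\equiv0$, her contribution to $L_w$ is
\[
\int\psi_i\,h_i\,d\nu_i=\int\psi_i\,d\mu_i\ \ge\ \int_0^1\psi_i(u)\,du\ \ge\ \sum_\sigma f_i(\sigma)A_i(\sigma,\sigma)=\E\Big[\sum_{e\in Y:\,i\in N_e}v_i(s_i,e)\Big].
\]
The first inequality holds because $\psi_i$ is non-increasing and $\mu_i$ is dominated. When $x_i\equiv0$, her contribution and the right side are both zero. Public costs enter $L_w$ with weight $w+\kappa=1$. Summing over the agents and subtracting $\E[\sum_{e\in Y}c_e]$ gives the value of the schedule.
\end{prevproof}

We will often specify a level through the measure $\nu$ with $\nu(J)=\Pr[u_i\in J,\ \beta_i=1]$. We call $\int u^{-\kappa}d\nu(u)$ the \emph{cost} of $\nu$. Any $\nu$ on $(0,1]$ of cost at most $1$ can be realized: draw the level from $u^{-\kappa}d\nu(u)$ and put the remaining probability on level $0$. For example, $w\cdot\Unif(0,1]$ has cost exactly $1$.

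\section{Pairwise Trade}\label{sec:pair}

We begin with $k=2$. Let $\Beta=\int_0^1[u(1-u)]^{-\kappa}du$. The following estimate is proved in Appendix~\ref{app:beta}. Its first bound is the one used in~\cite{BCWWX26}.

\begin{lemma}\label{lem:beta}
$w\Beta\le2$ and $w\Beta\le(2-2^{-\kappa})^2$.
\end{lemma}

As an illustration, we recover the theorem of~\cite{BCWWX26}. Suppose every deal has one buyer and one seller. Draw $u$ with density $[u(1-u)]^{-\kappa}/\Beta$, give all buyers level $u$ and all sellers level $1-u$, and keep the deals of $X^*(s)$ whose parties are admitted. A deal is kept with probability $1/\Beta\ge w/2$, and given that it is kept, $u$ is uniform. Hence $\SB\ge\FB/2$.

We now show that one rival per agent removes the factor $2$. The trading graph need not be bipartite.

\begin{theorem}\label{thm:two}
If $k=2$, then $\SB(\M^{(2)})\ge\FB(\M)$.
\end{theorem}

Our schedules for $\M^{(r)}$ have a common form. Each agent $i$ of $\M$ has $r$ \emph{positions}, which are matched to her copies by an independent uniformly random permutation. Levels are assigned to positions. From the levels and admissions of the positions, and possibly further coins, we make two decisions.
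\begin{itemize}
\item For each $i$ we select an admitted position as her \emph{representative}, or declare $i$ \emph{vacant}.
\item We mark some deals of $\M$ as \emph{kept}. A deal with a vacant party is never kept.
\end{itemize}
Let $s^*_i$ be the role of the representative of $i$, or of her first copy if $i$ is vacant. The set $Y$ consists of the kept deals of $X^*(s^*)$, carried out by the representatives.

\begin{lemma}\label{lem:rep}
Suppose every deal is kept with probability at least $w$. Suppose also that there is one dominated distribution $\mu$ such that, given that a deal is kept, the representative of each of its parties has level distributed as $\mu$. Then the schedule is fair and has value at least $w\cdot\FB(\M)$.
\end{lemma}
\begin{proof}
The profile $s^*$ has distribution $f$ and is independent of $(\omega,\beta)$. Because of the random permutations, the identities of the representing copies are independent of their levels and of which deals are kept. So conditioning on a copy's role and on one of her deals being in $Y$ leaves her level distributed as $\mu$. Each deal of $X^*(s^*)$ has non-negative gain and is kept with probability at least $w$, independently of $s^*$.
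\end{proof}

\begin{prevproof}{Theorem}{thm:two}
Fix $w$. Draw $u\in(0,\frac12)$ with density $2[u(1-u)]^{-\kappa}/\Beta$. Every agent has one position at level $u$ and one at level $1-u$. Write $a=u^\kappa$ and $b=(1-u)^\kappa$.

If the first position is admitted, it is the representative and we call the agent \emph{low}. If only the second is admitted, it is the representative and the agent is \emph{high}. Otherwise the agent is vacant. A deal with one party is given a fictitious second party, whose status the mechanism simulates.

Given $u$, an agent is not vacant with probability $\lambda=a+b-ab$. Since $\sqrt{ab}\le2^{-\kappa}$, Lemma~\ref{lem:beta} gives
\[
\lambda^2\ \ge\ ab\,\big(2-\sqrt{ab}\big)^2\ \ge\ w\Beta\cdot ab .
\]
So, given $u$, we can keep each deal with probability exactly $w\Beta\cdot ab$. To do so, use first the event that both parties are low, then the event that one is low and one is high, and last the event that both are high. Randomize uniformly within the last event that is needed.

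Given $u$ and that the deal is kept, each party is low with probability at least $\frac12$. This is clear by symmetry if the event that both are high is not used. If it is used, then a given party is low and the deal is kept with probability $a\lambda\ge ab\ge\frac12w\Beta\cdot ab$.

Integrating over $u$, each deal is kept with probability $w$, and given that it is kept, $u$ is uniform on $(0,\frac12)$. A representative's level is then $u$ with probability at least $\frac12$ and $1-u$ otherwise. This distribution is dominated, and it is the same for all deals and parties. Lemma~\ref{lem:rep} and Theorem~\ref{thm:schedule}, applied to $\M^{(2)}$ with $\Gamma=\FB(\M)\le\FB(\M^{(2)})$, finish the proof.
\end{prevproof}

One copy does not suffice, since $\SB$ can be arbitrarily close to $\FB/2$ in bilateral trading~\cite{LQRW26}.

\section{General Markets}\label{sec:general}

We now state our main result. The smallest admissible $K$ below is $\ln k+\ln\ln k+O(1)$. For $k=2$, every $K\ge3$ is admissible.

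\begin{theorem}\label{thm:main}
Let $K>2$ satisfy $e^{K-1}\ge kK$. In every market whose deals have at most $k$ parties,
\[
\SB\ \ge\ \left(1-\frac1{K-1}\right)\Phi(K).
\]
\end{theorem}

Very low levels are expensive, so we should not waste an agent who is admitted at such a level. The next lemma keeps all of her deals, and cancels other deals to restore fairness.

\begin{lemma}\label{lem:keep}
Suppose each party of a deal is \emph{low} independently with probability $\ell$, and let $\min\{1,k\ell\}\le m\le1$. There is a randomized rule, depending only on which parties are low, that keeps the deal with probability exactly $m$ and always keeps it when some party is low. In particular, each party is low and the deal is kept with probability $\ell$.
\end{lemma}
\begin{proof}
Some party is low with probability at most $\min\{1,k\ell\}\le m$. Keep the deal in this event, and in a suitable fraction of its complement.
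\end{proof}

\subsection{The Second Best and Returns to Scale}

\begin{prevproof}{Theorem}{thm:main}
Let $p=1/K$ and $\gamma=1-\frac1{K-1}$. We apply Theorem~\ref{thm:schedule} with $\Gamma=\gamma\,\Phi(K)\le\FB$. Fix $w\in(0,1)$. Let $X=X(\beta,s)$ be an optimal feasible set for the roles $s$ among the deals whose parties are all admitted.

\medskip\noindent\emph{Case 1: $w\ge p$.} Treat the agents independently with $\nu=w\cdot\Unif(0,1]$, and let $Y=X$. Given $(\beta,s)$, the levels of the admitted agents are uniform, so the schedule is fair. Its value is $\FB(w)\ge w\,\Phi(K)$.

\medskip\noindent\emph{Case 2: $w<p$.} Define
\[
\varepsilon=\big(1-w(K-1)\big)^{1/w},\qquad M=\gamma wK,\qquad\theta=M(1-k\varepsilon),\qquad\ell=\frac{M\varepsilon}{1-\theta}.
\]
We have $0<\varepsilon\le e^{-(K-1)}\le p/k$. Since $\gamma K\le K-1$, we also have $\theta\le M\le w(K-1)=1-\varepsilon^w$. Hence $1-\theta\ge\varepsilon^w$. Finally, $k\ell=Mk\varepsilon/(1-M+Mk\varepsilon)\le1$.

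The seed chooses one of two modes for the whole market. Within a mode, the agents are treated independently.
\begin{itemize}
\item \textbf{Mode A}, with probability $\theta$. Let $\nu=p\cdot\Unif(\varepsilon,\varepsilon+1-p]$. Its cost is at most
\[
\frac p{1-p}\int_\varepsilon^1u^{-\kappa}du=\frac1{K-1}\cdot\frac{1-\varepsilon^w}{w}=1 .
\]
Let $Y=X$.
\item \textbf{Mode B}, with probability $1-\theta$. Let $\nu$ be $p\ell\cdot\Unif(0,\varepsilon]$ plus an atom of mass $p(1-\ell)$ at level $1-p$. Its cost is at most
\[
\frac{p\ell}{\varepsilon}\cdot\frac{\varepsilon^w}{w}+\frac p{1-p}=\gamma\cdot\frac{\varepsilon^w}{1-\theta}+\frac1{K-1}\le1 .
\]
Call an admitted agent low if her level is at most $\varepsilon$. Let $Y$ consist of the deals of $X$ kept by Lemma~\ref{lem:keep} with $m=k\ell$.
\end{itemize}

In both modes each agent is admitted independently with probability $p$. So the mode is independent of $(\beta,s)$, and the expected gain of $X$ is $\FB(p)$.

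Now condition on $(\beta,s)$, and fix $e\in X$ and $i\in N_e$. The event $e\in Y$ splits into three parts.
\begin{center}
\begin{tabular}{lll}
Part & Probability & Level of $i$\\\hline
Mode B, $i$ is low & $(1-\theta)\ell=M\varepsilon$ & uniform on $(0,\varepsilon]$\\
Mode A & $\theta=M(1-k\varepsilon)$ & uniform on $(\varepsilon,\varepsilon+1-p]$\\
Mode B, $i$ is not low & $(1-\theta)(k-1)\ell=M(k-1)\varepsilon$ & $1-p$
\end{tabular}
\end{center}
Thus $e\in Y$ with probability $M$. Given $e\in Y$, the level of $i$ has a distribution $\mu$ that does not depend on $(\beta,s)$ or on $e$.

We check that $\mu$ is dominated. For $z\le\varepsilon$ we have $\mu((0,z])=z$. For $\varepsilon<z\le\varepsilon+1-p$, the inequality $k\varepsilon\le p$ gives
\[
\mu((0,z])\ \ge\ \varepsilon+(1-k\varepsilon)\,\frac{z-\varepsilon}{1-p}\ \ge\ z .
\]
For larger $z$ we have $\mu((0,z])=1$. So the schedule is fair, and its value is
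\[
M\cdot\FB(p)=w\gamma\,\frac{\FB(p)}p\ \ge\ w\gamma\,\Phi(K).
\]
\end{prevproof}

\subsection{Thick Markets}

In a \emph{matching market}, there is one deal $(i,j)$ for each compatible buyer $i$ and seller $j$, and $\F$ is the set of all matchings. An agent's values for her different partners may be arbitrarily correlated. Let $\FB_d$ be the expected maximum of $\sum x_{ij}\,g_{ij}(t)$ over fractional matchings $x$ with all $x_{ij}\le1/d$.

The benchmark $\FB_d$ is close to $\FB$ when the traders have about $d$ comparable partners. With identical goods, for instance, the two maxima agree at every profile with at least $d$ efficient trades.

\begin{corollary}\label{cor:matching}
In every matching market and for every $d\geq1$, $\SB\ge(1-4d^{-1/3})\,\FB_d$.
\end{corollary}
\begin{proof}
Fix $t$ and an optimal $x$, supported on pairs with non-negative gain. Retain each agent with probability $q$. Let $Z_i$ be $\frac1q$ times the total $x$-weight from agent $i$ to retained agents. On pairs of retained agents, put
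\[
y_{ij}=\frac{x_{ij}}{q\cdot\max\{1,Z_i,Z_j\}}\ \ge\ \frac{x_{ij}}q\Big(1-(Z_i-1)^+-(Z_j-1)^+\Big).
\]
Then $y$ is a fractional matching of the retained agents. The graph is bipartite, so some integral matching has at least the same gain.

Let $z=(qd)^{-1/2}$. Given that $i$ and $j$ are retained, $Z_i$ has mean at most $1+z^2$ and variance at most $z^2$. So $\E[(Z_i-1)^+]\le z^2+z/2$, which is at most $z$ when $z\le\frac12$. The same holds for $Z_j$. Hence $\E[y_{ij}]\ge qx_{ij}(1-2z)$, and this is trivially true when $z>\frac12$. It follows that $\Phi(K)\ge(1-2\sqrt{K/d})\,\FB_d$.

We may assume $d\ge64$. Taking $K=1+d^{1/3}$ in Theorem~\ref{thm:main}, the two relative losses are at most $d^{-1/3}$ and $3d^{-1/3}$.
\end{proof}

\begin{corollary}\label{cor:replica}
Let $\epsilon\in(0,1)$, and let $K\ge1+2/\epsilon$ satisfy $e^{K-1}\ge kK$. For every market $\M$ and every $r\ge8K\ln k/\epsilon^2$,
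\[
\SB(\M^{[r]})\ \ge\ (1-\epsilon)\,r\cdot\FB(\M).
\]
In particular, $r=O\big(\epsilon^{-2}\log k\,(\log k+1/\epsilon)\big)$ replicas suffice.
\end{corollary}
\begin{proof}
Retain each copy with probability $q$, and let $R_i$ be the number of retained copies of agent $i$. Send the $j$-th retained copy of each agent to site $j$. At each site, draw fictitious types for the missing agents, compute $X^*$, and drop the deals with a missing party. Deal $e$ has no missing party at $\min_{i\in N_e}R_i$ sites, independently of the types.

For $\xi>0$ we have $\E[e^{\xi(qr-R_i)}]\le e^{qr\xi^2/2}$. By Jensen's inequality,
\[
\E\Big[\max_{i\in N_e}(qr-R_i)\Big]\le\min_{\xi>0}\Big(\frac{\ln k}\xi+\frac{qr\xi}2\Big)=\sqrt{2qr\ln k}.
\]
So in $\M^{[r]}$ we have
\[
\Phi(K)\ \ge\ \big(1-\sqrt{2K\ln k/r}\big)\,r\cdot\FB(\M)\ \ge\ (1-\epsilon/2)\,r\cdot\FB(\M).
\]
Theorem~\ref{thm:main} loses a further factor of at most $1-\epsilon/2$.
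\end{proof}

The market $\M$ may itself be a replica market. So the second best per capita always comes within $1-\epsilon$ of the first best per capita of a market that is smaller by a factor depending only on $k$ and $\epsilon$.

\subsection{Logarithmically Many Rivals}

\begin{theorem}\label{thm:rivals}
Let $H=\lceil\log_2k\rceil$ and $r=4H+1$. For every market $\M$, $\SB(\M^{(r)})\ge\FB(\M)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:schedule}, it suffices to meet the conditions of Lemma~\ref{lem:rep} for each $w$. Positions are treated independently.

\medskip\noindent\emph{Case 1: $w\ge\frac12$.} Every position uses $\nu=w\cdot\Unif(0,1]$. The representative is the first admitted position, and we keep every deal with no vacant party. The representatives' levels are uniform. A deal is kept with probability at least $1-k\kappa^r\ge1-\kappa=w$, because $\kappa^{r-1}\le2^{-H}\le1/k$.

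\medskip\noindent\emph{Case 2: $w<\frac12$.} Let $\varepsilon=2^{-H}\le1/k$. Each agent has the following $4H+1$ positions.
\begin{itemize}
\item Two \emph{tail} positions with $\nu=w\varepsilon\cdot\Unif(0,\varepsilon]$, which has cost $\varepsilon^w\le1$.
\item Three positions at level $2^{-h}$, for each $h=2,\dots,H$.
\item $H+2$ positions at level $\frac12$.
\end{itemize}
If a tail position is admitted, the first such position is the representative, and the agent is \emph{low}. Otherwise the representative is an admitted position of smallest level, and the agent is \emph{high}. If no position is admitted, the agent is vacant.

A position at level $u$ is admitted with probability at least $u$. So an agent is vacant with probability at most $2^{-(H+2)}\le\frac1{4k}$. Let $\ell$ be the probability that an agent is low, given that she is not vacant. Since $w\varepsilon\le\frac14$,
\[
\ell\ \ge\ 1-(1-w\varepsilon)^2\ \ge\ \tfrac74w\varepsilon .
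\]
Apply Lemma~\ref{lem:keep} with $m=\min\{1,\ell/\varepsilon\}$ to each deal with no vacant party. A deal is then kept with probability at least $\frac34\min\{1,\frac74w\}\ge w$.

Given that a deal is kept, each party is low with probability $\ell/m\ge\varepsilon$. The level of a low agent is uniform on $(0,\varepsilon]$. The keeping rule does not look at the level of a high agent. So the representative's level has the same distribution $\mu$ for all deals and parties, and $\mu((0,z])\ge z$ for $z\le\varepsilon$.

Next let $2^{-h}\le z<2^{-h+1}$ with $2\le h\le H$. A low agent has level at most $z$. A high agent has level at most $z$ with probability at least
\[
1-(1-2^{-h})^3\ \ge\ 2^{-h+1}\ >\ z .
\]
Finally, $\mu((0,z])=1$ for $z\ge\frac12$. Hence $\mu$ is dominated.
\end{proof}

\section{The Logarithm is Necessary}\label{sec:lower}

In this section we show that the threshold in Theorem~\ref{thm:main} has the right leading constant, and that Theorem~\ref{thm:rivals} has the right order.

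\begin{theorem}\label{thm:lower}
Fix $\eta\in(0,1)$ and let $k\to\infty$.
\begin{enumerate}
\item For $1\le K\le(1-\eta)\ln k$, there is a market with $k$ agents in which $\Phi(K)\ge\frac\eta2k\ln k$ but $\SB=o(k)$.
\item For $1\le r\le(1-\eta)\ln k$, there is a market $\M$ with $k$ agents in which $\FB(\M)\ge\frac\eta2k\ln k$ but $\SB(\M^{(r)})=o(k)$.
\end{enumerate}
\end{theorem}

Let $\delta=\eta/6$ and $L=\lfloor k^{1-\delta}\rfloor$. A facility can be built once at a public cost, and a deal specifies a non-empty set of users. Each agent's value $v$ for being a user lies in $\{1,\dots,L\}$, with $\Pr[v\ge j]=1/j$. Its mean is $\bar v=\sum_{j\le L}1/j$, so $(1-\delta)\ln k\le\bar v\le1+\ln k$. Also $\E[v^2]\le2L$.

\begin{lemma}\label{lem:facility}
Suppose there are $n$ such agents, the facility costs $(1+2\delta)n$, and the permitted sets of users are arbitrary. Then $\SB\le L\bar v/(4\delta^2)+\sqrt{2nL}$.
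\end{lemma}
\begin{proof}
Take an IR, BIC and ex-ante WBB mechanism. For one agent, let $x(j)$ and $U(j)$ be her probability of being a user and her utility when her value is $j$. Then $U(1)\ge0$ and $U(j+1)\ge U(j)+x(j)$. So her expected payment is at most
\[
\sum_{j=1}^Lx(j)\big(j\Pr[v=j]-\Pr[v>j]\big)=L\Pr[v=L]\,x(L),
\]
because the terms with $j<L$ vanish.

Let $Z$ be $L$ times the number of agents with value $L$. It has mean $n$ and variance at most $nL$. Let $\mathcal E$ be the event that the facility is built. The total expected payment is at most $\E[Z\,\mathbf 1_{\mathcal E}]$, so budget balance gives
\[
0\le\E\big[(Z-(1+2\delta)n)\mathbf 1_{\mathcal E}\big]\le\E\big[(Z-n-\delta n)^+\big]-\delta n\Pr[\mathcal E]\le\frac L{4\delta}-\delta n\Pr[\mathcal E].
\]
The last step uses $(y-a)^+\le y^2/(4a)$ for $a>0$. Thus $\Pr[\mathcal E]\le L/(4\delta^2n)$.

Let $V$ be the sum of all values. The GFT is at most
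\[
\E[V\mathbf 1_{\mathcal E}]\ \le\ n\bar v\Pr[\mathcal E]+\E|V-n\bar v|\ \le\ \frac{L\bar v}{4\delta^2}+\sqrt{2nL}. \qedhere
\]
\end{proof}

\begin{prevproof}{Theorem}{thm:lower}
For $n\le k\ln k$, the bound of Lemma~\ref{lem:facility} is $o(k)$. Note also that $(1-\delta)-(1+2\delta)(1-\eta)\ge\eta/2$.

For the first claim, take $k$ agents, cost $(1+2\delta)k$, and all non-empty sets of users. Serving every retained agent shows that for $q\ge1/K$,
\[
\FB(q)/q\ \ge\ k\bar v-(1+2\delta)kK\ \ge\ \tfrac\eta2k\ln k .
\]

For the second claim, take the same market with cost $(1+2\delta)rk$. Then $\FB(\M)\ge k\bar v-(1+2\delta)rk\ge\frac\eta2k\ln k$, and Lemma~\ref{lem:facility} applies to $\M^{(r)}$ with $n=rk$.
\end{prevproof}

\section{Transformation to SBB Mechanisms}\label{sec:sbb}

All of our guarantees can be met with strong budget balance. This is a known transformation~\cite{BN09,BCWZ17}. We include the short proof because our model has public costs.

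\begin{lemma}
For every IR, BIC and ex-ante WBB mechanism, there is an IR, BIC and SBB mechanism with the same allocation rule.
\end{lemma}
\begin{proof}
Let $S(t)$ be the sum of the payments minus the expected public cost at profile $t$, so that $\E[S]\ge0$. Replace the payments of the first two agents by
\[
p_1(t)-S(t)+\E[S\mid t_1]-\E[S]\qquad\text{and}\qquad p_2(t)-\E[S\mid t_1]+\E[S].
\]
The payments now sum to the expected public cost at every profile. By independence of the types, the interim payment of agent $1$ falls by the constant $\E[S]$, and all other interim payments are unchanged.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:pair}}\label{app:beta}

\begin{prevproof}{Lemma}{lem:beta}
In terms of Euler's Gamma function, $w\Beta=2\,\Gamma(1+w)^2/\Gamma(1+2w)$. By log-convexity, $\Gamma(1+w)^2\le\Gamma(1)\,\Gamma(1+2w)$. This gives the first bound.

For the second bound, let $\xi=2^\kappa-1\in(0,1)$. Convexity of $\kappa\mapsto2^\kappa$ gives $\xi\le\kappa$, so $w\le1-\xi$. Convexity of $u\mapsto(1-u)^{-\kappa}$ gives $(1-u)^{-\kappa}\le1+2\xi u$ on $[0,\frac12]$. Therefore
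\[
w\Beta\le2w\int_0^{1/2}u^{w-1}(1+2\xi u)\,du=(1+\xi)\Big(1+\frac{\xi w}{1+w}\Big)\le\frac{(1+\xi)(2-\xi^2)}{2-\xi}.
\]
Since $2-2^{-\kappa}=(1+2\xi)/(1+\xi)$, it remains to check that
\[
(1+2\xi)^2(2-\xi)-(1+\xi)^3(2-\xi^2)=\xi\,\big[\xi^4-(1-\xi)(3\xi^2-1)\big]
\]
is non-negative. This is clear if $3\xi^2\le1$. Otherwise $1-\xi<\frac49$, and $3\xi^2-1\le\frac94\xi^4$ because $(\frac32\xi^2-1)^2\ge0$. So the bracket is again non-negative.
\end{prevproof}

\end{document}
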